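\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{assumption}[subsection]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rbar}{\bar r}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\sigmao}{\sigma^{\circ}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\wP}{\widetilde P}
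\newcommand{\xx}{\underline{x}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\wtimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniqueness of arithmetic actions]{A short proof of the uniqueness of arithmetic actions for $\GL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caraiani, Emerton, Gee, Geraghty, Pa\v sk\=unas and Shin showed that the patched module for $\GL_2(\Qp)$ is determined by four axioms. We give a shorter proof under the same hypotheses. In place of proving that the module is projective and then removing the patching variables, we write down a map from the expected answer and check on $\GL_2(\Zp)$-cosocles that it is an isomorphism. No $\Ext$ groups of $\GL_2(\Qp)$-representations are computed, and no smoothness property of a deformation ring is used.
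\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of \cite{CEG18}, which identifies the patched module for $\GL_2(\Qp)$ with a purely local object.

\subsection{Background}
Let $p$ be an odd prime, $G=\GL_2(\Qp)$ and $K=\GL_2(\Zp)$. Let $E$ be a sufficiently large finite extension of $\Qp$, with integers $\OO$, uniformiser $\varpi$ and residue field $\F$. We fix a continuous $\rbar:G_{\Qp}\to\GL_2(\F)$ satisfying the standing hypothesis of \cite{CEG18}.

\begin{assumption}\label{ass}
We have $\End_{G_{\Qp}}(\rbar)=\F$, and $\rbar$ is not a twist of a representation $\bigl(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\bigr)$, where $\omega$ is the mod $p$ cyclotomic character.
\end{assumption}

Write $R_p$ for the universal deformation ring of $\rbar$, and $R_\infty=R_p[[x_1,\dots,x_d]]$ with $d\ge0$. For a suitable $d$, the patching construction of \cite{CEG16} yields an $R_\infty[G]$-module $M_\infty$, which depends a priori on many global choices. Four of its properties are singled out in \cite{CEG18}, and an action of $R_\infty$ with these properties is called \emph{arithmetic}. We recall them in \S\ref{axioms}.

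\subsection{Uniqueness of $M_\infty$}
Let $\pi$ be the irreducible mod $p$ representation of $G$ attached to $\rbar$ (see \S\ref{weights}). Let $\pi\subset J$ be an injective envelope among locally admissible smooth representations of $G$ on torsion $\OO$-modules, and let $\wP$ be the Pontryagin dual of $J$.

\begin{thm}\label{main}
Let $M$ be a module with an arithmetic action of $R_\infty$.
\begin{enumerate}
\item Every irreducible $G$-subrepresentation of $M^\vee$ is isomorphic to $\pi$.
\item There is exactly one arithmetic action of $R_p$ on $\wP$. For this action, $M$ and $\wP\wtimes_{R_p}R_\infty$ are isomorphic $R_\infty[G]$-modules.
\end{enumerate}
\end{thm}

This is \cite[Thm.~1.7]{CEG18} when $\rbar$ is irreducible, and \cite[Prop.~4.2(3), Thms.~4.30 and~4.32]{CEG18} in general.

The proof given there has four stages. First, the crystalline deformation rings of the Serre weights are shown to be formally smooth. Second, $M^\vee$ is shown to be an injective locally admissible representation. This is done by converting $\Ext$ groups over $G$ into $\Tor$ groups over a Hecke algebra, using a Koszul complex and a freeness theorem for compact inductions. Third, a structure theorem for projective objects with coefficients removes the variables $x_i$. Fourth, two actions on $\wP$ are compared by means of completed local rings of the crystalline deformation spaces and a density argument, and the result is transferred to $M$ by specialising the $x_i$ in all possible ways.

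\subsection{The present paper}
Our main point is that the second and third stages can be omitted. The injectivity of $J$ already provides a map $f:\wP\to M$, and hence a map
\[F:\wP[[x_1,\dots,x_d]]\longrightarrow M.\]
Since $M$ is projective over $K$, it is enough to test $F$ on the multiplicity space of each Serre weight in the $K$-cosocle. These spaces are modules over a completed Hecke algebra with the $x_i$ adjoined. Unless both vanish, the source is cyclic, the target is free of rank one, and the image contains a generator. A surjection from a cyclic module onto a free module of rank one is bijective, so $F$ is an isomorphism.

The other two stages also become lighter. The freeness just mentioned needs only an embedding of the crystalline deformation ring in the completed Hecke algebra, so we never determine that ring. The last stage is replaced by one statement, proved on fibres: every $G$-equivariant map between modules with arithmetic actions is $R_p$-linear. Applied to the identity of $\wP$ it gives uniqueness, and applied to $f$ it shows that $F$ is $R_\infty$-linear.

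Beyond standard $p$-adic Hodge theory, Galois cohomology and commutative algebra, we quote three results, all of which are also used in \cite{CEG18}. They are the classification of Barthel--Livn\'e and Breuil, Kisin's construction of crystalline deformation rings, and the family of Berger--Li--Zhu. We use that family for all non-ordinary Serre weights, whereas \cite{CEG18} uses it for the largest one and Fontaine--Laffaille theory for the others. Kisin's theorem on the regularity and dimension of the generic fibres is not needed.

\subsection{Relation to earlier work}
From \cite{CEG18} we keep the idea that Hecke operators control the action of $R_p$, because a two-dimensional crystalline representation is essentially determined by its weights and its Frobenius. The density of algebraic vectors is used as in \cite[Prop.~5.4.1]{Eme11} and \cite[\S2.4]{CDP14}; it serves to compare Galois actions with the action of the centre of a block in \cite{Pas22,Pan22}. Deducing freeness from the Auslander--Buchsbaum formula is Diamond's method \cite{Dia97}. With a fixed central character, the multiplicity spaces of Serre weights in $\wP$ are known to be cyclic; see \cite[\S6]{Pas15} and \cite{DEG22}. Lemma~\ref{cyclic} is an elementary version of this fact. As far as we know, its use to bypass the projectivity of $M$ is new.

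Gee and Newton \cite[Prop.~5.2.2]{GN22} prove an analogue of Theorem~\ref{main} for products of copies of $\PGL_2(\Qp)$. They follow \cite{CEG18} in proving projectivity first, and also draw on \cite{Pas13}. The much finer local results of \cite{Pas13,DEG26} rest on Colmez's functor, which plays no role here.

\subsection{Outline of the paper}
Section~\ref{sec:galois} states the quoted results and relates deformation rings to Hecke operators. Section~\ref{sec:arith} recalls the axioms and proves the freeness and linearity statements. Section~\ref{sec:unique} constructs $F$ and proves Theorem~\ref{main}.

\subsection{Notation}
Our normalisations are those of \cite{CEG18}. We write $\varepsilon$ for the cyclotomic character, $I\subset G_{\Qp}$ for inertia, and $\omega_2$ for a fundamental character of level two. Characters of $G_{\Qp}$ are viewed as characters of $\mathbb Q_p^\times$, with $p$ corresponding to a geometric Frobenius, so that $\varepsilon(p)=1$. The unramified character with $p\mapsto u$ is $\nr(u)$. The functor $\Dcris$ is covariant, and Hodge--Tate weights are the jumps of its filtration. Thus $\varepsilon^n\nr(u)$ has weight $-n$ and $\varphi=p^{-n}u$. The only largeness we ask of $E$ is that $(\det\rbar)(p)$ be a square in $\F$.

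A \emph{point} of a complete local noetherian $\OO$-algebra $R$ with residue field $\F$ is an $E$-algebra map $R[1/p]\to\Qpbar$. The ring $R[1/p]$ is Jacobson, and its residue fields at maximal ideals are finite over $E$. So if $R$ is reduced and $\OO$-flat, an element which vanishes at every point is zero.

Pontryagin duals are denoted by $N^\vee$. A \emph{compact $G$-module} is the dual of a smooth representation of $G$ on a torsion $\OO$-module. Maps between compact modules, and ring actions on them, are understood to be continuous and $\OO$-linear. We abbreviate $x_1,\dots,x_d$ to $\xx$, and give $N[[\xx]]=N\wtimes_\OO\OO[[\xx]]$ the product topology.

\section{Hecke operators and Galois deformation rings}\label{sec:galois}

\subsection{Hecke operators}
For $a\in\Z$ and $b\ge0$ put $\sigma=\sigma_{a,b}=\det^a\otimes\Sym^bE^2$. Let $\sigmao$ be the $K$-stable lattice $\det^a\otimes\Sym^b\OO^2$, and $\sigmabar=\sigmao/\varpi$. The $\sigmabar_{a,b}$ with $b\le p-1$ are the \emph{Serre weights}, that is, the irreducible smooth $\F$-representations of $K$. Every non-zero smooth representation of $K$ on a torsion $\OO$-module contains one of them.

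The ring $\cH=\OO[S^{\pm1},T]$ acts on $\Hom_K(\sigmao,V)$, naturally in the $\OO[G]$-module $V$, by
\[(S\phi)(v)=\diag(p,p)\,\phi(v),\qquad
(T\phi)(v)=\sum_{gK\subset K\diag(p,1)K}g\,\phi\bigl(p^{a+b}\sigma(g)^{-1}v\bigr).\]
By Frobenius reciprocity it acts on $\cInd_K^G\sigmao$, and hence on $\cInd_K^G\sigmabar$. These are the usual operators \cite[\S2]{Bre03b}, and $\cH[1/p]=\End_G(\cInd_K^G\sigma)$.

\subsection{Serre weights and the representation $\pi$}\label{weights}
For a Serre weight $\sigmabar=\sigmabar_{a,b}$ and $(t,s)\in\Fbar\times\Fbar^\times$, put
\[\pi(\sigmabar,t,s)=(\Fbar\otimes_\F\cInd_K^G\sigmabar)/(T-t,\,S-s).\]
We need two facts from \cite{BL94,Bre03a}; see also the summary in \cite[\S2.1]{DEG22}.
\begin{itemize}
\item[(a)] The representation $\pi(\sigmabar,t,s)$ is irreducible and admissible, unless $b\in\{0,p-1\}$ and $t^2=s$. In that case its constituents are a character and a twist of the Steinberg representation, and neither is of the form $\pi(\sigmabar',t',s')$.
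\item[(b)] The only isomorphisms between irreducible $\pi(\sigmabar,t,s)$ with different parameters are
\[\pi(\sigmabar_{a,0},t,s)\cong\pi(\sigmabar_{a,p-1},t,s),\qquad
\pi(\sigmabar_{a,b},0,s)\cong\pi(\sigmabar_{a+b,p-1-b},0,s).\]
\end{itemize}

Set $\mu=(\det\rbar)(p)$. If $\rbar$ is irreducible, set $\lambda=0$, and let $W$ be the set of Serre weights $\sigmabar_{a,b}$ such that
\[\rbar|_I\cong\omega^{a-1}\otimes\bigl(\omega_2^{b+1}\oplus\omega_2^{p(b+1)}\bigr)\quad\text{over }\Fbar.\]
Otherwise $\rbar\cong\bigl(\begin{smallmatrix}\chibar_1&*\\0&\chibar_2\end{smallmatrix}\bigr)$ is non-split, with $\chibar_1\chibar_2^{-1}\ne1,\omega$. We then set $\lambda=\chibar_1(p)$, and let $W$ be the set of Serre weights $\sigmabar_{a,b}$ with $\chibar_1|_I=\omega^{a+b}$ and $\chibar_2|_I=\omega^{a-1}$. Choose lifts $\tilde\lambda,\tilde\mu\in\OO$, and put
\[\nn=(\varpi,S-\tilde\mu,T-\tilde\lambda)\subset\cH,\qquad
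B=\widehat{\cH}_{\nn}=\OO[[S-\tilde\mu,T-\tilde\lambda]],\qquad \Bbar=B/\varpi.\]
In both cases the triples $(\sigmabar,\lambda,\mu)$ with $\sigmabar\in W$ form exactly one class under the relations in (b), and Assumption~\ref{ass} excludes the exception in (a). Hence
\[\pi:=(\cInd_K^G\sigmabar)/\nn\qquad(\sigmabar\in W)\]
is absolutely irreducible, admissible and independent of $\sigmabar$. This is the representation attached to $\rbar$ in \cite{CEG18}.

\begin{lem}\label{subquot}
Let $\sigmabar$ be a Serre weight and $\nn'$ a maximal ideal of $\cH$ containing $\varpi$. If $\pi$ is a subquotient of $(\cInd_K^G\sigmabar)/\nn'$, then $\sigmabar\in W$ and $\nn'=\nn$.
\end{lem}

\begin{proof}
Over $\Fbar$ this quotient becomes the direct sum of the $\pi(\sigmabar,t,s)$, where $(t,s)$ runs over the zeros of $\nn'$. One summand has $\Fbar\otimes\pi$ as a subquotient. By (a) that summand is irreducible, and by (b) we have $\sigmabar\in W$ and $(t,s)=(\lambda,\mu)$.
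\end{proof}

\subsection{Crystalline deformation rings}\label{rings}
Fix a matrix representative of the universal deformation of $\rbar$, and write $r_y$ for its pushforward along a homomorphism $y$. For $\sigma=\sigma_{a,b}$, let $R_p(\sigma)$ be the reduced $\OO$-flat quotient of $R_p$ whose points are those $y$ for which $r_y$ is crystalline with weights $-a-b$ and $1-a$. Kisin \cite[Thm.~2.5.5, Cors.~2.6.2 and~2.7.7]{Kis08} constructs this ring together with a projective $R_p(\sigma)[1/p]$-module $D$ of rank two and an automorphism $\varphi$ of $D$, with the following property. For every map $y:R_p(\sigma)[1/p]\to C$ to a finite local $E$-algebra, $r_y$ is crystalline, $\Dcris(r_y)\cong D\otimes_yC$ compatibly with $\varphi$, and the non-trivial step $\Fil^{1-a}$ of the filtration is a free direct summand of rank one.

Define $\eta:\cH[1/p]\to R_p(\sigma)[1/p]$ by
\[\eta(T)=p^{a+b}\tr\varphi,\qquad\eta(S)=p^{2a+b-1}\det\varphi.\]
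Thus $p^{a+b}\varphi$ has characteristic polynomial $Y^2-\eta(T)Y+p^{b+1}\eta(S)$.

This is the map of \cite{CEG16,CEG18} interpolating the classical local Langlands correspondence. Indeed, let $y$ be a point at which $\varphi$ has eigenvalues $\alpha_1,\alpha_2$. The smooth representation $\pi_{\mathrm{sm}}(r_y)$ attached to $r_y$ is generated by a spherical vector, on which the double cosets of $\diag(p,1)$ and $\diag(p,p)$ act by $\alpha_1+\alpha_2$ and $\alpha_1\alpha_2/p$. So $\cH$ acts on $\Hom_K(\sigma,\pi_{\mathrm{sm}}(r_y)\otimes\sigma)$ through $y\circ\eta$.

The next lemma and its corollary adapt the argument of \cite[\S2]{CEG18}.

\begin{lem}\label{rigid}
Let $E'/E$ be finite, let $C$ be $E'$ or $E'[\epsilon]/(\epsilon^2)$, and let $y:R_p(\sigma)[1/p]\to C$ be a map of $E$-algebras.
\begin{enumerate}
\item If $e$ generates $\Fil^{1-a}\Dcris(r_y)$, then $e,\varphi(e)$ is a basis of $\Dcris(r_y)$.
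\item The map $y$ is determined by $y\circ\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Nakayama's lemma we may assume $C=E'$. Then $r_y$ has only scalar endomorphisms, because $\rbar$ does. Suppose that $e$ is an eigenvector of $\varphi$. By weak admissibility its slope is at least $1-a$, so the other slope is at most $-a-b$. The two eigenlines then decompose the filtered $\varphi$-module, which is a contradiction.

(2) In the basis of (1), the filtration and $\varphi$ depend only on the characteristic polynomial of $\varphi$. So if $y\circ\eta=y'\circ\eta$, the full faithfulness of $\Dcris$ gives $g\in\GL_2(C)$ with $r_{y'}=gr_yg^{-1}$.

If $C=E'$, scale $g$ to be integral with non-zero reduction. The reduction commutes with $\rbar$, so after scaling again it is $1$. Then $r_y$ and $r_{y'}$ are the same deformation over $\OO_{E'}$, and $y=y'$. In the other case this shows that $y\equiv y'\pmod\epsilon$. Hence $g$ is scalar modulo $\epsilon$, and we may assume $g\equiv1\pmod\epsilon$. After applying the automorphism $\epsilon\mapsto p^n\epsilon$ with $n$ large, $r_y$, $r_{y'}$ and $g$ have entries in $\OO_{E'}[\epsilon]$. Again the deformations agree, and $y=y'$.
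\end{proof}

\begin{cor}\label{fibre}
For every maximal ideal $\qq$ of $\cH[1/p]$, the map $\eta$ induces a surjection of $\cH[1/p]$ onto $Q:=R_p(\sigma)[1/p]/(\eta(\qq))$.
\end{cor}

\begin{proof}
Let $k=\cH[1/p]/\qq$. The $k$-algebra $Q$ is noetherian, and its residue fields at maximal ideals are finite over $k$. By Lemma~\ref{rigid} it has at most one $k$-algebra map to $\overline k$, so it is zero or local with residue field $k$. It also has at most one map to $k[\epsilon]/(\epsilon^2)$, so in the second case its maximal ideal is zero.
\end{proof}

\subsection{Families of lifts}\label{blz}
For $0\le b\le p-1$, Berger, Li and Zhu construct a continuous representation $\mathbf V:G_{\Qp}\to\GL_2(\Zp[[X]])$ with the following properties.
\begin{itemize}
\item For $\alpha\in\Qpbar$ of positive valuation, $\mathbf V(\alpha)$ is crystalline with weights $0$ and $b+1$. Its Frobenius has characteristic polynomial $Y^2-\alpha Y+p^{b+1}$ and does not preserve $\Fil^{b+1}$.
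\item The residual representation is absolutely irreducible, and its restriction to $I$ is $\omega_2^{-(b+1)}\oplus\omega_2^{-p(b+1)}$.
\end{itemize}
See \cite[\S1.1, \S3.2 and Prop.~4.1.4]{BLZ04} with $k=b+2$, together with \cite[Rem.~4.1.2(1)]{BLZ04} when $b=p-1$.

\begin{prop}\label{family}
Let $\sigma=\sigma_{a,b}$ with $b\le p-1$, and suppose that $R_p(\sigma)\ne0$. Then $\sigmabar\in W$, and there is an injective map of local $\OO$-algebras $\rho:R_p(\sigma)\to B$ which, after inverting $p$, sends $\eta(S)$ to $S$ and $\eta(T)$ to $T$.
\end{prop}

\begin{proof}
Let $y$ be any point of $R_p(\sigma)$, and put $s=y(\eta(S))$ and $t=y(\eta(T))$. By weak admissibility $s$ is a unit and $t$ is integral. Since $\det r_y=\varepsilon^{2a+b-1}\nr(s)$, the element $s$ lifts $\mu$. If $t$ is a unit, then $p^{a+b}\varphi$ has a unit eigenvalue $u_0$ congruent to $t$. Its eigenline is weakly admissible, so $r_y$ contains $\varepsilon^{a+b}\nr(u_0)$. If $t$ is not a unit, then Lemma~\ref{rigid}(1) gives
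\[r_y\cong\mathbf V(t/\sqrt s)\otimes\varepsilon^{a+b}\nr(\sqrt s)\]
for either square root of $s$. On reducing, we see in both cases that $\sigmabar\in W$ and that $t$ lifts $\lambda$. In particular $y\circ\eta$ extends to a point of $B$.

Next we construct a lift $r_B$ of $\rbar$ to $B$ with the following property: at each point of $B$ it is crystalline with weights $-a-b$ and $1-a$, and the characteristic polynomial of $p^{a+b}\varphi$ is the specialisation of $Y^2-TY+p^{b+1}S$.

If $\rbar$ is irreducible, choose a square root $\nu\in B$ of $S$, which is possible as $p$ is odd and $\mu$ is a square. Take $r_B=\mathbf V(T/\nu)\otimes\varepsilon^{a+b}\nr(\nu)$. This specialises to $r_y$, so its residual representation is $\rbar$.

If $\rbar$ is reducible, Hensel's lemma gives a root $u\in B^\times$ of $Y^2-TY+p^{b+1}S$. The characters $\chi_1=\varepsilon^{a+b}\nr(u)$ and $\chi_2=\varepsilon^{a-1}\nr(S/u)$ lift $\chibar_1$ and $\chibar_2$. Put $\psi=\chi_1\chi_2^{-1}$, and recall that $\overline\psi\ne1,\omega$. By local duality $H^2(G_{\Qp},\overline\psi)=0$, so a cocycle defining $\rbar$ lifts successively modulo all powers of $\mm_B$. This gives a lift $r_B=\bigl(\begin{smallmatrix}\chi_1&*\\0&\chi_2\end{smallmatrix}\bigr)$. At a point $z$, the space $H^1(G_{\Qp},\psi_z)$ is one-dimensional by the Euler characteristic formula. As $\psi_z$ is an unramified twist of $\varepsilon^{b+1}$, the subspace $H^1_f$ of crystalline classes is also one-dimensional \cite[Cor.~3.8.4]{BK90}. So $r_B$ is crystalline at $z$, and $p^{a+b}\varphi$ has eigenvalues $z(u)$ and $z(p^{b+1}S/u)$, as required.

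Let $\rho:R_p\to B$ classify $r_B$. Evaluating at all points of $B$ shows that $\rho$ factors through $R_p(\sigma)$ and sends $\eta(S),\eta(T)$ to $S,T$. Finally, if $y$ is a point of $R_p(\sigma)$ and $z$ is the point of $B$ extending $y\circ\eta$, then $y=z\circ\rho$ by Lemma~\ref{rigid}(2). So the kernel of $\rho:R_p(\sigma)\to B$ vanishes at every point, and is zero.
\end{proof}

\section{Arithmetic actions}\label{sec:arith}

\subsection{Axioms}\label{axioms}
Let $N$ be a compact $\OO[[K]]$-module, and let $\tau$ be a Serre weight or a $K$-stable lattice in some $\sigma$. We put
\[N(\tau):=\Hom_K(\tau,N^\vee)^\vee=(N\otimes_\OO\tau)_K,\qquad N(\sigma):=N(\sigmao)[1/p].\]
The functor $N\mapsto N(\tau)$ is right exact and commutes with products, and $N(\sigmabar)=N(\sigmao)/\varpi$. If $N$ is projective and $\tau$ is a lattice, then $N(\tau)$ is $\OO$-torsion free, so it agrees with the module defined in \cite{CEG18} by Schikhof duality. If $N$ is a compact $G$-module, then $\cH$ acts naturally on $N(\sigmao)$, $N(\sigmabar)$ and $N(\sigma)$.

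Let $M$ be a non-zero compact $G$-module with a commuting action of $R_\infty$. Following \cite[\S3.1]{CEG18}, the action is \emph{arithmetic} if the conditions below hold for every $\sigma=\sigma_{a,b}$ and every $K$-stable lattice $\tau\subset\sigma$. Here $R_\infty(\sigma)=R_p(\sigma)[[\xx]]$.
\begin{itemize}
\item[(AA1)] $M$ is finitely generated over $R_\infty[[K]]$.
\item[(AA2)] $M$ is a projective compact $\OO[[K]]$-module.
\item[(AA3)] $R_\infty$ acts on $M(\tau)$ through $R_\infty(\sigma)$, over which $M(\tau)$ is maximal Cohen--Macaulay (possibly zero). On its support, $M(\sigma)$ is locally free of rank one.
\item[(AA4)] Each $h\in\cH$ acts on $M(\sigma)$ as $\eta(h)$.
\end{itemize}

By (AA1), each $M(\tau)$ is finitely generated over $R_\infty$. Also each $M/\mm_{R_\infty}^nM$ is finitely generated over $\OO[[K]]$, so $M^\vee$ is locally admissible. The associated primes of $M(\tau)$ are minimal primes of the reduced ring $R_\infty(\sigma)$, so its annihilator is a radical ideal. Hence $M(\sigma)$ is an invertible module over a reduced quotient of the Jacobson ring $R_\infty(\sigma)[1/p]$, and
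\begin{equation}\tag{$*$}\label{sep}
\bigcap_{\mm}\mm M(\sigma)=0,
\end{equation}
where $\mm$ runs over the maximal ideals of $R_\infty(\sigma)[1/p]$.

\begin{rem}
The introduction of \cite{CEG18} uses a variant of (AA4). It asks, for each point $y$ of the support of $M(\sigma)$, for a non-zero $G$-map from $\pi_{\mathrm{sm}}(r_y)\otimes\sigma$ to the Banach space $\Pi_y$ dual to the fibre of $M$ at $y$. Such a map shows that $\cH$ acts through $y\circ\eta$ on the line $\Hom_K(\sigma,\Pi_y)$, which is dual to the fibre of $M(\sigma)$. By \eqref{sep}, the variant therefore implies (AA4). It also passes from $M$ to $M/\xx M$, whose fibres are among those of $M$. So the proof below gives Theorem~\ref{main} with either form of the axiom.
\end{rem}

From now on $M$ has an arithmetic action of $R_\infty$.

\begin{prop}\label{free}
Let $\sigmabar$ be a Serre weight with $M(\sigmabar)\ne0$. Then $\sigmabar\in W$, the action of $\cH[\xx]$ on $M(\sigmabar)$ extends continuously to $\Bbar[[\xx]]$, and $M(\sigmabar)$ is free of rank one over $\Bbar[[\xx]]$.
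\end{prop}

\begin{proof}
Put $N=M(\sigmao)$ and $R=R_\infty(\sigma)$. Both are non-zero. By Proposition~\ref{family} we have $\sigmabar\in W$, and we may regard $R$ as a subring of $B[[\xx]]$, with $S^{\pm1},T\in R[1/p]$. In particular $R$ is a domain, so the maximal Cohen--Macaulay module $N$ is torsion free.

By (AA4), the elements $S^{\pm1},T$ of $R[1/p]$ act on $N[1/p]$ as the Hecke operators, so they preserve $N$. Thus $R[S^{\pm1},T]$ embeds in $\End_R(N)$ and is finite over $R$. It is therefore a compact subring of $B[[\xx]]$. It is also dense, so it equals $B[[\xx]]$.

Hence $B[[\xx]]$ is finite over $R$ and acts continuously on $N$. A system of parameters of $R$ is $N$-regular, and is also a system of parameters of the regular local ring $B[[\xx]]$. By the Auslander--Buchsbaum formula, $N$ is free over $B[[\xx]]$. Its rank is one by (AA3), since $B[[\xx]][1/p]=R[1/p]$. Now reduce modulo $\varpi$.
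\end{proof}

\begin{prop}\label{linear}
Let $N$ be another module with an arithmetic action, with possibly a different value of $d$. Every $G$-equivariant map $f:N\to M$ is $R_p$-linear.
\end{prop}

\begin{proof}
Fix $c\in R_p$ and put $\delta=fc-cf$. We first show that the induced map $\delta(\sigma):N(\sigma)\to M(\sigma)$ vanishes for every $\sigma$. Let $\mm$ be a maximal ideal of $R_\infty(\sigma)[1/p]$. Its preimage $\qq$ in $\cH[1/p]$ is maximal. By Corollary~\ref{fibre}, in $R_p(\sigma)[1/p]$ we can write
\[c=\eta(h)+\sum_i\eta(h_i)c_i,\qquad h\in\cH[1/p],\quad h_i\in\qq,\quad c_i\in R_p(\sigma)[1/p].\]
The map $f(\sigma)$ commutes with Hecke operators, so (AA4) for $N$ and $M$ gives
\[\delta(\sigma)=\sum_i\eta(h_i)\bigl(f(\sigma)c_i-c_if(\sigma)\bigr).\]
Its image thus lies in $\mm M(\sigma)$. As $\mm$ was arbitrary, \eqref{sep} gives $\delta(\sigma)=0$.

By (AA2), $M$ embeds $K$-equivariantly in a product of copies of $\OO[[K]]$. Let $m\in\OO[[K]]$ be a coordinate of an element of $\delta(N)$, viewed as a measure on $K$. We have $(\OO[[K]]\otimes\sigmao)_K\cong\sigmao$ via $k\otimes v\mapsto k^{-1}v$, so $\delta(\sigma)=0$ implies $\int_K\sigma(k^{-1})\,dm(k)=0$. As $\sigma$ varies, this says that $m$ kills the matrix coefficients of all irreducible algebraic representations of $\GL_2$. Their span contains every polynomial in the four matrix entries. By Mahler's theorem these polynomials are dense in the continuous functions on the compact open set $K\subset\mathbb Z_p^4$. So $m=0$, and $\delta=0$.
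\end{proof}

\section{Comparison with the projective envelope}\label{sec:unique}

\subsection{The $K$-cosocle of $\wP$}
We need only an upper bound on $\wP(\sigmabar)$. It comes from the fact that every non-zero subrepresentation of $J$ contains $\pi$.

\begin{lem}\label{cyclic}
Let $\sigmabar$ be a Serre weight. If $\sigmabar\notin W$, then $\wP(\sigmabar)=0$. If $\sigmabar\in W$, then the action of $\cH$ makes $\wP(\sigmabar)$ a cyclic $\Bbar$-module.
\end{lem}

\begin{proof}
Put $U=\wP(\sigmabar)^\vee=\Hom_G(\cInd_K^G\sigmabar,J)$. Since $J$ is locally admissible, $U$ is a union of $\cH$-submodules of finite dimension over $\F$. Suppose that $U[\nn']\ne0$ for a maximal ideal $\nn'$. Then there is a non-zero map $(\cInd_K^G\sigmabar)/\nn'\to J$, and its image contains $\pi$. By Lemma~\ref{subquot}, $\sigmabar\in W$ and $\nn'=\nn$.

So $U=0$ if $\sigmabar\notin W$. If $\sigmabar\in W$, every element of $U$ is killed by a power of $\nn$, and $U[\nn]=\Hom_G(\pi,J)=\End_G(\pi)=\F$. Dually, $\wP(\sigmabar)$ is a compact $\Bbar$-module with $\wP(\sigmabar)/\nn\cong\F$. It is cyclic by the topological Nakayama lemma.
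\end{proof}

\begin{prop}\label{iso}
There is a $G$-equivariant map $f:\wP\to M$ such that
\[F:\wP[[\xx]]\longrightarrow M,\qquad\sum_\alpha v_\alpha\xx^\alpha\longmapsto\sum_\alpha\xx^\alpha f(v_\alpha)\]
is an isomorphism.
\end{prop}

\begin{proof}
Since $M\ne0$, there is a Serre weight $\sigmabar_0$ with $M(\sigmabar_0)\ne0$. By Proposition~\ref{free}, $\sigmabar_0\in W$ and $M(\sigmabar_0)/(\nn,\xx)\ne0$. Dually, there is a non-zero map $\cInd_K^G\sigmabar_0\to M^\vee$ killed by $\nn$ and by $\xx$. In other words, there is an embedding $\iota:\pi\to M^\vee$ whose image is killed by $\xx$. As $J$ is injective and $M^\vee$ is locally admissible, the inclusion $\pi\subset J$ extends along $\iota$ to a map $M^\vee\to J$. Let $f$ be its dual.

We claim that
\[F(\sigmabar):\wP(\sigmabar)[[\xx]]\longrightarrow M(\sigmabar)\]
is bijective for every Serre weight $\sigmabar$. If $\sigmabar\notin W$, both sides vanish by Lemma~\ref{cyclic} and Proposition~\ref{free}. If $\sigmabar\in W$, consider the composite
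\[\ell:\cInd_K^G\sigmabar\twoheadrightarrow(\cInd_K^G\sigmabar)/\nn\cong\pi\xrightarrow{\ \iota\ }M^\vee\]
as an element of $M(\sigmabar)^\vee$. It vanishes on $(\nn,\xx)M(\sigmabar)$. It does not vanish on the image of $f(\sigmabar)$, because $f^\vee\circ\ell$ has image $\pi\subset J$. So $M(\sigmabar)$ is non-zero, hence free of rank one over the local ring $\Bbar[[\xx]]$, and the image of $F(\sigmabar)$ contains a generator. The map $F(\sigmabar)$ is continuous and $\cH[\xx]$-linear, so it is $\Bbar[[\xx]]$-linear and therefore surjective. Its source is cyclic over $\Bbar[[\xx]]$ by Lemma~\ref{cyclic}, so it is also injective. This proves the claim.

Thus $F^\vee:M^\vee\to\wP[[\xx]]^\vee$ induces a bijection on $\Hom_K(\sigmabar,-)$ for every Serre weight $\sigmabar$. Its kernel contains no Serre weight, so it is zero. By (AA2), $M^\vee$ is an injective smooth $K$-representation, so the image of $F^\vee$ has a $K$-stable complement. This complement contains no Serre weight either, so it is zero.
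\end{proof}

\subsection{Existence and uniqueness of the arithmetic action}
It remains to bring in the action of $R_p$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{iso}, $M^\vee$ is a direct sum of copies of $J$. Its $G$-socle is therefore a direct sum of copies of $\pi$, which proves (1).

The map $f$ induces an isomorphism $\wP\cong M/\xx M$, through which $R_p=R_\infty/(\xx)$ acts on $\wP$. We check that this action is arithmetic. Axioms (AA1) and (AA4) pass to the quotient. Axiom (AA2) holds because $\wP$ is a direct summand of $\wP[[\xx]]\cong M$. For (AA3), let $\tau\subset\sigma$ be a lattice. The sequence $\xx$ is regular on $M(\tau)\cong\wP(\tau)[[\xx]]$, and the quotient is the $R_p$-module $\wP(\tau)$. So $\wP(\tau)$ is maximal Cohen--Macaulay over $R_\infty(\sigma)/(\xx)=R_p(\sigma)$. Since $M(\sigma)$ is invertible over a quotient $A$ of $R_\infty(\sigma)[1/p]$, the module $\wP(\sigma)$ is invertible over $A/(\xx)$. This gives (AA3).

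Given two arithmetic actions of $R_p$ on $\wP$, Proposition~\ref{linear} applied to the identity map shows that they are equal. The same proposition shows that $f$ is $R_p$-linear. Hence the isomorphism
\[F:\wP\wtimes_{R_p}R_\infty=\wP[[\xx]]\longrightarrow M\]
is $R_\infty[G]$-linear, which proves (2).
\end{proof}

\begin{thebibliography}{CEG$^+$18}

\bibitem[BL94]{BL94}
L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

\bibitem[BLZ04]{BLZ04}
L.~Berger, H.~Li and H.~J.~Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004), 365--377; arXiv:math/0310275.

\bibitem[BK90]{BK90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.

\bibitem[Bre03a]{Bre03a}
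C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Qp)$. I}, Compositio Math. \textbf{138} (2003), 165--188.

\bibitem[Bre03b]{Bre03b}
C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Qp)$. II}, J. Inst. Math. Jussieu \textbf{2} (2003), 23--58.

\bibitem[CEG$^+$16]{CEG16}
A.~Caraiani, M.~Emerton, T.~Gee, D.~Geraghty, V.~Pa\v sk\=unas and S.~W.~Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. \textbf{4} (2016), 197--287.

\bibitem[CEG$^+$18]{CEG18}
A.~Caraiani, M.~Emerton, T.~Gee, D.~Geraghty, V.~Pa\v sk\=unas and S.~W.~Shin, \emph{Patching and the $p$-adic Langlands program for $\GL_2(\Qp)$}, Compos. Math. \textbf{154} (2018), 503--548; arXiv:1609.06902.

\bibitem[CDP14]{CDP14}
P.~Colmez, G.~Dospinescu and V.~Pa\v sk\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Qp)$}, Camb. J. Math. \textbf{2} (2014), 1--47.

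\bibitem[Dia97]{Dia97}
F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem[DEG22]{DEG22}
A.~Dotto, M.~Emerton and T.~Gee, \emph{Localization of smooth $p$-power torsion representations of $\GL_2(\Qp)$}, arXiv:2207.04671.

\bibitem[DEG26]{DEG26}
A.~Dotto, M.~Emerton and T.~Gee, \emph{A categorical $p$-adic Langlands correspondence for $\GL_2(\Qp)$}, arXiv:2603.26887.

\bibitem[Eme11]{Eme11}
M.~Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\mathbb Q}$}, preprint, 2011.

\bibitem[GN22]{GN22}
T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022), 395--458; arXiv:1609.06965.

\bibitem[Kis08]{Kis08}
M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

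\bibitem[Pan22]{Pan22}
L.~Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022), 1031--1169.

\bibitem[Pa\v s13]{Pas13}
V.~Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013), 1--191.

\bibitem[Pa\v s15]{Pas15}
V.~Pa\v sk\=unas, \emph{On the Breuil--M\'ezard conjecture}, Duke Math. J. \textbf{164} (2015), 297--359.

\bibitem[Pa\v s22]{Pas22}
V.~Pa\v sk\=unas, \emph{On some consequences of a theorem of J.~Ludwig}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1804.07567.

\end{thebibliography}

\end{document}
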